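\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,esint,enumitem}
\usepackage[a4paper,textwidth=15cm,top=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Oe}{\Omega_\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{A sharp Korn inequality for variable coefficients and homogenization of thermoviscoelastic non-simple materials in non-periodically perforated domains}
\author{Claude}
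\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We homogenize the coupled quasistatic system of frame-indifferent thermoviscoelasticity for second-grade materials at large strains in perforated domains. Neither the holes nor the coefficients need to be periodic, and the initial data only need to have bounded energy. The strain rates converge strongly away from the initial time. The excess of the initial strain gradient energy over its homogenized value is converted instantly into heat and changes the macroscopic initial condition. An example shows that this heat need not appear where the energy was stored. The estimates rest on a Korn inequality, uniform in the size of the perforations, for coefficients with small mean oscillation below a scale $r$. Its constant is at most $\exp(C/r)$. This order is optimal, in dimension $n\ge3$ even if the whole outer boundary is clamped.
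\end{abstract}

\section{Introduction}

This paper derives a macroscopic model for a heat conducting, viscoelastic, second-grade solid occupying a finely perforated domain $\Oe\subset\Omega$. The deformation $u$ and the temperature $\theta$ solve the system of Mielke and Roub\'i\v{c}ek \cite{MR},
\begin{equation}\label{strong}
\begin{aligned}
-\nabla\cdot\big(\partial_FW_\e+\partial_F\Phi_\e+\partial_{\dot F}R_\e-\nabla\cdot\partial_GH_\e\big)&=f_\e,\\
\partial_t(\Phi_\e-\theta\,\partial_\theta\Phi_\e)-\nabla\cdot(K_\e\nabla\theta)&=2R_\e+\partial_F\Phi_\e:\nabla\dot u.
\end{aligned}
\end{equation}
Here $W_\e(x,\nabla u)$, $H_\e(x,\nabla^2u)$ and $\Phi_\e(x,\nabla u,\theta)$ are the elastic, strain gradient and thermal parts of the free energy, $R_\e$ is a frame-indifferent dissipation potential, and $K_\e$ is the conductivity.

Gahn \cite[Theorem 3.5]{G} homogenized the isothermal problem for periodic holes and coefficients, and pointed to the thermoviscoelastic case as a much harder further goal. His central tool \cite[Theorem 3.1]{G} is the inequality
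\[
\|v\|_{W^{1,s}(\Oe)}\le C_{\mathcal F}\|\sym(A\nabla v)\|_{L^s(\Oe)}
\]
for $v$ vanishing on the Dirichlet boundary and $A$ in a compact set $\mathcal F$ of continuous matrix fields with positive determinant. The constant is independent of $\e$, but is not quantified.

We improve both results. In the Korn inequality we remove periodicity, continuity and compactness, and we find the optimal order of the constant. The proof propagates a local estimate along chains of balls and absorbs the errors with an exponential weight. For the homogenization, the main new difficulty is the heat source $2R_\e$, which is quadratic in $\nabla\dot u$. The weak convergence obtained in \cite{G} does not determine its limit. Indeed, for the initial data admitted there, the expected limit is wrong: the dissipation can concentrate at $t=0$. We show that this is the only defect and compute its mass.

\medskip
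\noindent\textbf{Literature overview:}
Existence for \eqref{strong} on a fixed domain is due to \cite{MR} and was refined in \cite{BFK}. From these papers we take the staggered approximation and the use of the energy identity to obtain strong convergence; see also \cite{SS} for the latter idea. The temperature estimates go back to \cite{BG}, and the determinant bound to \cite{HK}. At small strains, homogenization with dissipative heating was studied in \cite{FS}, and a shift of the initial temperature was found in linear thermoelasticity in \cite{F}. We know of no earlier rigorous homogenization of \eqref{strong}. Our treatment of non-periodic coefficients adapts the local minimum problems of \cite{DM} and the oscillating test functions of \cite{MT}.

On fixed domains, Korn's inequality with variable coefficients was proved in \cite{N} and, for continuous coefficients, in \cite{P}. It fails for bounded measurable coefficients \cite{P,NP}. Those counterexamples use maps of rank two, as does our lower bound. Sharp function estimates are a standard way to handle small mean oscillation, see \cite{Kr}. Our extension operator follows the gluing method of \cite{ACDP}, with affine functions subtracted as in \cite{G}.

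\medskip
\noindent The contributions of the paper are:
\begin{itemize}[nosep]
\item a uniform Korn inequality for discontinuous coefficients, with a constant of optimal order;
\item existence for \eqref{strong} with $\e$-uniform estimates;
\item homogenization of \eqref{strong} without periodicity or preparation of the data;
\item the exact amount of initial heating, and an example showing that it is nonlocal.
\end{itemize}
\medskip
We consider thermally insulated bodies. As in \cite{G}, the strain gradient modulus does not vanish with $\e$, and solutions converge along subsequences.

Section \ref{s:model} describes the model and Section \ref{s:main} states the results. Sections \ref{s:ext} and \ref{s:korn} treat the extension operator and the Korn inequality. Section \ref{s:ex} constructs approximate solutions, and Section \ref{s:lim} contains the limit passages. The appendix proves a compactness result for convex integrals.

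\subsection{Notations}
We write $e(v)=\sym\nabla v$, $e_A(v)=\sym(A\nabla v)$ and $Q_T=(0,T)\times\Omega$. The surface measure on $\partial\Omega$ is $\sigma$, and $\chi_\e$ is the indicator function of $\Oe$. For a ball $B$, we denote by $\Lambda B$ the concentric dilated ball and by $f_B$ the mean of $f$ over $\Oe\cap B$. Target spaces are omitted. Constants $c,C>0$ never depend on $\e$.

\section{Microscopic model}\label{s:model}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain, and let $\e\in(0,1]$ run through a null sequence. A bounded domain $Y$ is \emph{$L$-uniform} if any $x,y\in Y$ are joined by a curve $\gamma:[0,l]\to Y$, parametrized by arclength, with $l\le L|x-y|$ and $\dist(\gamma(t),\partial Y)\ge\min\{t,l-t\}/L$. Bounded Lipschitz domains are uniform. For a fixed $L$ we assume:
\begin{enumerate}[label=(G\arabic*)]
\item The set $\Oe\subset\Omega$ is open. For every $x\in\overline\Omega$ we have $|\Oe\cap B(x,\e)|\ge\e^n/L$, and there is an $L$-uniform domain $Y_x$ with
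\[
\Oe\cap B(x,5\e)\subset Y_x\subset\Oe\cap B(x,L\e).
\]
\item The sets $\Gamma^D_\e\subset\Gamma^D$ are relatively open in $\partial\Omega$. Moreover $\Gamma^D_\e\subset\partial\Oe$, $\sigma(\Gamma_\e^D)\ge1/L$, and $\dist(x,\Gamma^D_\e)\to0$ for each $x\in\Gamma^D$.
\end{enumerate}
The periodic Lipschitz geometry of \cite{G} is included, with connected or disconnected holes: multiply $\e$ by $\sqrt n$ and let $Y_x$ be the solid part of a block of cells. Another example is a cube minus arbitrarily placed closed balls of radii at most $\e/2$ that keep distance $\e$ from each other and from $\partial\Omega$. Traces on $\Gamma^D_\e$ are those of any Sobolev extension to $\Omega$, see \eqref{trace}.

\subsection{Microscopic equations}
Let $p>n$ and write $\zeta=(F,\theta)\in GL^+(n)\times[0,\infty)$. Define the functions $S_\e,P_\e,U_\e,V_\e$ of $(x,\zeta)$ by
\[
S_\e=\partial_F\Phi_\e,\quad P_\e=\partial_FW_\e+S_\e,\quad U_\e=\Phi_\e-\theta\partial_\theta\Phi_\e,\quad V_\e\dot F=\partial_{\dot F}R_\e.
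\]
On $\mathcal Y_\e=\{v\in W^{2,p}(\Oe):v=\id\text{ on }\Gamma_\e^D\}$ put
\[
\HH_\e(v)=\int_{\Oe}H_\e(x,\nabla^2v)\,dx,\qquad
\mathcal M_\e(v)=\HH_\e(v)+\int_{\Oe}W_\e(x,\nabla v)\,dx,
\]
with $W_\e=\infty$ outside $GL^+(n)$. The loads are collected in a functional $\ell_\e(t)$. Given $u$ and a field $\zeta$, set
\begin{equation}\label{defs}
\begin{gathered}
\xi=V_\e(x,\zeta)\nabla\dot u:\nabla\dot u,\qquad h=\xi+S_\e(x,\zeta):\nabla\dot u,\\
\langle\lambda,z\rangle=\langle\ell_\e,z\rangle-\int_{\Oe}\big(P_\e(x,\zeta)+V_\e(x,\zeta)\nabla\dot u\big):\nabla z\,dx.
\end{gathered}
\end{equation}

\begin{definition}\label{d:weak}
A weak solution with initial deformation $u^{in}$ and initial thermal energy $w^{in}$, a measure on $\overline\Omega$, is a pair
\[
u\in L^\infty(0,T;\mathcal Y_\e)\cap H^1(0,T;H^1(\Oe)),\qquad 0\le\theta\in L^1(0,T;W^{1,1}(\Oe))
\]
with $u(0)=u^{in}$ and $\inf\det\nabla u>0$ such that, with $\zeta=(\nabla u,\theta)$ and $w=U_\e(x,\zeta)$,
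\begin{align}
\HH_\e(v)&\ge\HH_\e(u(t))+\langle\lambda(t),v-u(t)\rangle,\label{mech}\\
\langle w(t),\phi\rangle&=\int\phi\,dw^{in}+\int_0^t\!\!\int_{\Oe}\big(h\phi-K_\e(x,\zeta)\nabla\theta\cdot\nabla\phi\big)\label{heat}
\end{align}
for a.e.\ $t$, all $v\in\mathcal Y_\e$ and all $\phi\in W^{1,\infty}(\Omega)$.
\end{definition}
If $H_\e$ is differentiable in $G$, then by convexity \eqref{mech} is the usual weak form of the first equation in \eqref{strong}.

\subsection{Assumptions on the data}
All coefficients are extended by zero for $x\notin\Oe$. A family $b_\e(x,z)$ is \emph{admissible} if it is measurable in $x$ and, on compact sets of $z$, bounded and equicontinuous in $z$, uniformly in $x$ and $\e$. Below $x\in\Oe$, and $\mathcal G$ is an arbitrary compact subset of $GL^+(n)$.
\begin{enumerate}[label=(A\arabic*)]
\item $W_\e\ge0$ and $\partial_FW_\e$ are admissible, and $W_\e\ge c_0(|F|^2+(\det F)^{-q})-C_0$ with $q\ge pn/(p-n)$.
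\item $H_\e$ is measurable in $x$ and convex in $G$, with $c_0|G|^p\le H_\e\le C_0(1+|G|^p)$.
\item $R_\e=\frac12\dot C:D_\e(x,F^\top F,\theta)\dot C$, where $\dot C=2\sym(F^\top\dot F)$. The tensor $D_\e$ is an admissible symmetric operator on symmetric matrices, with $c_0\le D_\e\le C_0$.
\item $\Phi_\e$ is measurable in $x$, continuous in $\zeta$, of class $C^2$ in $\zeta$ for $\theta>0$, zero for $\theta=0$, and invariant under $F\mapsto QF$, $Q\in SO(n)$. Moreover $c_0\le-\theta\partial_\theta^2\Phi_\e\le C_0$, and for $F\in\mathcal G$,
\[
|\partial_F\Phi_\e|+|\partial_F^2\Phi_\e|+(1+\theta)|\partial_F\partial_\theta\Phi_\e|\le C_{\mathcal G}.
\]
\item $K_\e(x,\zeta)$ is admissible and symmetric, with $c_{\mathcal G}\le K_\e\le C_{\mathcal G}$ for $F\in\mathcal G$.
\item $\ell_\e$ is bounded in $W^{1,1}(0,T;H^1(\Oe)')$. The data $u_\e^{in}\in\mathcal Y_\e$ and $\theta_\e^{in}\ge0$ satisfy $\mathcal M_\e(u_\e^{in})+\|\theta_\e^{in}\|_{L^1(\Oe)}\le C$, and $w_\e^{in}=U_\e(x,\nabla u_\e^{in},\theta_\e^{in})$.
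\end{enumerate}
These conditions cover the potentials and the volume and surface loads of \cite{G}. Condition (A4) is a local form of \cite[(C.1)--(C.5)]{BFK}. It implies that $F^{-1}S_\e$ is symmetric, that $S_\e$ and $U_\e$ extend to uniformly Lipschitz functions on $\mathcal G\times[0,\infty)$, and that there
\begin{equation}\label{SU}
|S_\e|\le C_{\mathcal G}\min\{\theta,1\},\qquad U_\e(x,F,0)=0,\qquad c_0\le\partial_\theta U_\e\le C_0.
\end{equation}

\section{Main results}\label{s:main}

\subsection{Korn inequality and extension operator}
Let $\mathcal A_\e(M,\eta,r)$ be the set of measurable matrix fields $A$ on $\Oe$ with $|A|,|A^{-1}|\le M$ and
\[
\fint_{\Oe\cap B}|A-A_B|\le\eta\quad\text{for all balls $B$ of radius at most $r$ centered in }\overline{\Oe}.
\]

\begin{theorem}\label{t:korn}
Let $1<s<\infty$ and $M>0$. There are $\eta,C>0$, depending only on $\Omega,L,s,M$, such that for all $\e$, all $r\in(0,1]$, all $A\in\mathcal A_\e(M,\eta,r)$ and all $v\in W^{1,s}(\Oe)$ vanishing on $\Gamma_\e^D$,
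\[
\|v\|_{W^{1,s}(\Oe)}\le\exp(C/r)\,\|e_A(v)\|_{L^s(\Oe)}.
\]
\end{theorem}
No relation between $r$ and $\e$ is required. A compact family as in \cite[Theorem 3.1]{G} is equicontinuous and therefore lies in one of these classes.

\begin{theorem}\label{t:sharp}
Suppose that $n\ge3$, or that $n=2$ and $\Gamma^D$ is not dense in $\partial\Omega$. There is $M=M(n)$ with the following property. For $\eta>0$ and $1<s<\infty$ there is $c>0$ such that, for all $\e,r\le c$, one can find a Lipschitz field $A\in\mathcal A_\e(M,\eta,r)$ with $\det A>0$ and a Lipschitz map $v$ vanishing on $\Gamma^D$ with
\[
\|v\|_{L^s(\Oe)}>\exp(c/r)\,\|e_A(v)\|_{L^s(\Oe)}.
\]
\end{theorem}
The planar exception is necessary. If $n=2$, $\Oe=\Omega$, $\det A>0$ and $v\in H_0^1(\Omega)$, then $\int\det\nabla v=0$ gives $\|\nabla v\|_{L^2}\le C(M)\|e_A(v)\|_{L^2}$.

\begin{theorem}\label{t:ext}
There is a linear extension operator $E_\e:W^{1,1}(\Oe)\to W^{1,1}(\Omega)$ with
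\begin{equation}\label{ext0}
\|E_\e v\|_{L^s(\Omega)}\le C\big(\|v\|_{L^s(\Oe)}+\e\|\nabla v\|_{L^s(\Oe)}\big),\qquad1\le s<\infty.
\end{equation}
If $1<s<\infty$, $\mathcal D\in\{\nabla,e,\nabla^2\}$ has order $k$, and $v\in W^{k,s}(\Oe)$, then for all balls $B$ of radius at least $\e$,
\begin{equation}\label{ext1}
\|\mathcal DE_\e v\|_{L^s(\Omega\cap B)}\le C\|\mathcal Dv\|_{L^s(\Oe\cap CB)}.
\end{equation}
\end{theorem}

\subsection{Existence for the micro-model and homogenization}

\begin{theorem}\label{t:ex}
For every $\e$ there is a weak solution $(u_\e,\theta_\e)$ with the data from (A6) such that
\begin{align}
\|u_\e\|_{L^\infty(0,T;W^{2,p}(\Oe))}+\|u_\e\|_{H^1(0,T;H^1(\Oe))}&\le C,\qquad\det\nabla u_\e\ge c,\label{ap1}\\
\|\theta_\e\|_{L^\infty(0,T;L^1(\Oe))}+\int_0^T\!\!\int_{\Oe}\frac{|\nabla\theta_\e|^2}{(1+\theta_\e)^{1+a}}&\le C_a\qquad\text{for all }a\in(0,1).\label{ap2}
\end{align}
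\end{theorem}

To define the macroscopic coefficients, fix a countable dense set $\mathcal Z\subset GL^+(n)\times[0,\infty)$. By a diagonal argument there is a subsequence, independent of the loads and initial data, with two properties.
\begin{itemize}
\item For $b\in\{P,S,U,V\}$ and every $\zeta$, we have $b_\e(\cdot,\zeta)\wto^*b_0(\cdot,\zeta)$ in $L^\infty(\Omega)$.
\item The integrands $H_\e(x,G)$ and $K_\e(x,\zeta)G\cdot G$, $\zeta\in\mathcal Z$, have effective integrands $H_0(x,G)$ and $K_0(x,\zeta)G\cdot G$ in the sense of Proposition \ref{p:gamma}.
\end{itemize}
The functions $b_0$ inherit the upper bounds and moduli of continuity of $b_\e$. By the last part of Proposition \ref{p:gamma}, $K_0$ extends to all $\zeta$ and satisfies (A5) on $\Omega$. The \emph{macroscopic model} is Definition \ref{d:weak} with $\e=0$, $\Omega_0=\Omega$ and $\Gamma_0^D=\Gamma^D$.

\begin{theorem}\label{t:hom}
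Along this subsequence, let $(u_\e,\theta_\e)$ be any weak solutions with data as in (A6) that satisfy \eqref{ap1} and \eqref{ap2}. Along a further subsequence, $\ell_\e\wto\ell_0$ in $L^2(0,T;H^1(\Omega)')$, $w_\e^{in}\wto^*w_0^{in}$ as measures on $\overline\Omega$, and the following holds.
\begin{enumerate}[label=(\roman*)]
\item $E_\e u_\e\to u_0$ in $C([0,T];C^1(\overline\Omega))$, weakly$^*$ in $L^\infty(0,T;W^{2,p}(\Omega))$ and weakly in $H^1(0,T;H^1(\Omega))$. Also $E_\e\theta_\e\to\theta_0$ in $L^1(Q_T)$ and weakly in $L^r(0,T;W^{1,r}(\Omega))$ for $1<r<\frac{n+2}{n+1}$.
\item For every $t\in(0,T]$,
\[
\HH_\e(u_\e(t))\to\HH_0(u_0(t)),\qquad\|\dot u_\e-\dot u_0\|_{L^2(t,T;H^1(\Oe))}\to0.
\]
\item The dissipation rates satisfy $\xi_\e\wto^*\xi_0+\delta_{t=0}\otimes\mu$ as measures on $\overline{Q_T}$, where $\xi_0=V_0(x,\nabla u_0,\theta_0)\nabla\dot u_0:\nabla\dot u_0$, $\mu\ge0$, and
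\[
\mu(\overline\Omega)=\mathfrak e:=\lim_{\e\to0}\HH_\e(u_\e^{in})-\HH_0(u_0(0)).
\]
\item $(u_0,\theta_0)$ is a weak solution of the macroscopic model with initial thermal energy $w_0^{in}+\mu$.
\end{enumerate}
In particular, the thermal initial condition is preserved if and only if $\mathfrak e=0$. In that case (ii) also holds for $t=0$.
\end{theorem}

\begin{remark}
In the periodic case with solid cell $Y_s$, the functions $P_0,S_0,U_0,V_0$ are integrals over $Y_s$, and one may take
\begin{align*}
H_0(G)&=\inf_{z\text{ periodic}}\int_{Y_s}H(y,G+\nabla^2z)\,dy,\\
K_0(\zeta)b\cdot b&=\inf_{z\text{ periodic}}\int_{Y_s}K(y,\zeta)(b+\nabla z)\cdot(b+\nabla z)\,dy.
\end{align*}
For these integrands, Proposition \ref{p:gamma}(i) is the usual two-scale lower bound, and (ii) is obtained from the functions $\e^kz(x,x/\e)$. If also $\Phi=\theta(1-\log\theta)$ and $D$ is independent of $\theta$, the mechanical equation decouples. We then recover the limit equation of \cite[Theorem 3.5]{G}, with the additional convergences (ii).
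\end{remark}

One might expect the heat $\mu$ to be released where the excess energy is stored. This is false.

\begin{proposition}\label{p:nonlocal}
There are periodic coefficients on $\Oe=\Omega=(0,1)^n$, a ball $B\Subset\Omega$, and data with $\ell_\e=0$ and $u_\e^{in}=\id$ outside a fixed compact subset of $B$, such that every measure $\mu$ arising in Theorem \ref{t:hom} satisfies $\mu(\overline\Omega\setminus B)>0$.
\end{proposition}

\section{Extension operator and local inequalities}\label{s:ext}

A bounded domain is a John domain if each point is joined to a fixed center by a curve $\gamma$, parametrized by arclength, such that $\gamma(t)$ has distance at least $ct$ from the boundary. Uniform domains are John domains. We use two known results.
\begin{itemize}
\item On a John domain of diameter one, Poincar\'e's inequality and Korn's inequality modulo infinitesimal rigid motions hold in $L^s$, $1<s<\infty$. The constants depend only on $n,s,c$ \cite{DRS}.
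\item An $L$-uniform domain of diameter one has a single linear extension operator that is bounded on all $W^{k,s}$, $1\le s\le\infty$. Its norms depend only on $n,L,k,s$ \cite{R}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:ext}]
Let $\{x_i\}$ be a maximal $\e$-separated subset of $\overline\Omega$, and put $B_i=B(x_i,2\e)$ and $Y_i=Y_{x_i}$. Choose a partition of unity $\phi_i\in C_c^\infty(B_i)$ on $\overline\Omega$ with $|\nabla^l\phi_i|\le C\e^{-l}$. Write $\|v\|_{k,Y}=\sum_{l\le k}\e^l\|\nabla^lv\|_{L^s(Y)}$. On affine functions, these norms are uniformly equivalent for all subsets $Y$ of $B(x_i,C\e)$ with measure at least $c\e^n$.

Let $\Pi_i$ be the $L^2(Y_i)$-projection onto affine functions, which is also bounded on $L^1(Y_i)$. Let $\mathcal E_i$ be the rescaled operator of \cite{R} for $Y_i$. Then $T_iv=\mathcal E_i(v-\Pi_iv)+\Pi_iv$ extends $v|_{Y_i}$, reproduces affine functions, and satisfies $\|T_iv\|_{k,B_i}\le C\|v\|_{k,Y_i}$. Hence $E_\e v=\sum_i\phi_iT_iv$ is an extension and satisfies \eqref{ext0}.

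By the Poincar\'e or Korn inequality there are affine $\pi_i\in\ker\mathcal D$ with $\|v-\pi_i\|_{k,Y_i}\le C\e^k\|\mathcal Dv\|_{L^s(Y_i)}$. If $B_i$ meets $B_j$, then $Y_i\cap Y_j\supset\Oe\cap B(x_j,\e)$. Comparing $\pi_i$ and $\pi_j$ on this set gives
\[
\|v-\pi_j\|_{k,Y_i}\le C\e^k\|\mathcal Dv\|_{L^s(Y_i\cup Y_j)}.
\]
On $\Omega\cap B_j$ we have $\mathcal DE_\e v=\mathcal D\sum_i\phi_iT_i(v-\pi_j)$. Summing over the balls $B_j$ that meet $B$, and using the bounded overlap of the $Y_i$, proves \eqref{ext1}.
\end{proof}

\begin{corollary}\label{c:loc}
There is $\Lambda\ge1$ such that, for $1<s<\infty$ and all balls $B$ of radius $\rho\le1$ centered in $\overline{\Oe}$, the following holds.
\begin{enumerate}[label=(\alph*)]
\item $|\Oe\cap B|\ge c\rho^n$. If $\rho\ge4\e$, this holds for all centers in $\overline\Omega$. In particular, every weak$^*$ limit of $\chi_\e$ as $\e\to0$ is bounded below by a positive constant.
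\item $\|v-v_B\|_{L^s(\Oe\cap B)}\le C\rho\|\nabla v\|_{L^s(\Oe\cap\Lambda B)}$ and\\
$\|\nabla v-(\nabla v)_B\|_{L^s(\Oe\cap B)}\le C\|e(v)\|_{L^s(\Oe\cap\Lambda B)}$.
\item Any $x,y\in\Oe$ are joined in $\Oe$ by a curve of length at most $C|x-y|$.
\item $\|E_\e v\|_{W^{k,s}(\Omega)}\le C(\|\nabla^kv\|_{L^s(\Oe)}+\|v\|_{L^1(\Oe)})$ for $k=1,2$. The last term can be omitted if $k=1$ and $v=0$ on $\Gamma_\e^D$.
\end{enumerate}
\end{corollary}
\begin{proof}
First let $Y$ be uniform, $d=\dist(\cdot,\partial Y)$, and let $B$ be centered in $\overline Y$ with radius $\rho\le2\diam Y$. A uniform curve starting near the center yields $y\in Y\cap\frac12B$ with $d(y)\ge c\rho$. Join each $z\in Y\cap B$ to $y$ by a uniform curve $\gamma_z$. Then $d(\gamma_z(t))\ge ct$. The union of all balls $B(\gamma_z(t),\min\{d(\gamma_z(t)),\rho\})$ lies between $Y\cap B$ and $Y\cap CB$. It is a John domain: move to the center of a ball and then follow the curve. Thus (a) and (b) hold with $Y$ in place of $\Oe$.

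Taking $Y=Y_x$ proves (a) and (b) for $\rho\le4\e$. For $\rho\ge4\e$, (a) follows by integrating $|\Oe\cap B(z,\e)|\ge\e^n/L$ over $z\in\Omega\cap\frac12B$. For (b), apply the case $Y=\Omega$ to $E_\e v$ and use \eqref{ext1}.

If $|x-y|<5\e$, then (c) holds within $Y_x$. Otherwise choose points at spacing at most $\e$ on a curve of length at most $C|x-y|$ in $\Omega$, move each by less than $\e$ into $\Oe$, and use the first case. Finally, (d) follows from \eqref{ext1} and the Poincar\'e and trace inequalities on $\Omega$, since $|\Oe|\ge c$ and $\sigma(\Gamma_\e^D)\ge1/L$.
\end{proof}

The trace of a function in $W^{1,s}(\Omega)$ is its Lebesgue value at $\sigma$-a.e.\ boundary point. By (a),
\begin{equation}\label{trace}
v(x)=\lim_{\rho\to0}v_{B(x,\rho)}\qquad\text{for $\sigma$-a.e. }x\in\Gamma_\e^D,
\end{equation}
so this trace does not depend on the extension.

\section{Korn inequality with non-constant coefficients}\label{s:korn}

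\subsection{The upper bound}
\begin{lemma}\label{l:FS}
Let $1<s<\infty$, $f\in L^s(\Oe)$, and let $B_0$ be centered in $\overline{\Oe}$ with radius $\rho\le1/4$. Let $f^\#(x)$ be the supremum of $\fint_{\Oe\cap B}|f-f_B|$ over balls $B$ with center $x$ and radius at most $4\rho$. Then
\[
\|f-f_{B_0}\|_{L^s(\Oe\cap B_0)}\le C\|f^\#\|_{L^s(\Oe\cap2B_0)}.
\]
\end{lemma}
\begin{proof}
By Corollary \ref{c:loc}(a), Lebesgue measure on $\Oe$ is uniformly doubling. By \cite[Theorem 11]{C}, $\Oe$ has nested partitions, up to null sets, into cubes comparable to relative balls of geometrically decreasing radii. Cover $\Oe\cap B_0$ by cubes $Q\subset2B_0$ of one generation with $\diam Q\le\rho$ and $|Q|\ge c\rho^n$. The Fefferman--Stein inequality for regular filtrations bounds $\|f-\fint_Qf\|_{L^s(Q)}$ by the $L^s(Q)$-norm of the maximal mean oscillation over subcubes, hence by $C\|f^\#\|_{L^s(Q)}$. For $x\in Q$ we have $2B_0\subset B(x,4\rho)$, so $|\fint_Qf-f_{B_0}|\le Cf^\#(x)$. Now sum over $Q$.
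\end{proof}

\begin{proof}[Proof of Theorem \ref{t:korn}]
Fix $1<s_0<s_1<s$ and put
\[
\eta'=\eta^{1/s_0-1/s_1},\qquad g=|e_A(v)|+\eta'|\nabla v|,\qquad\rho=r/(6\Lambda).
\]
For $x\in\overline{\Oe}$ let $B_x=B(x,\rho)$, $m_x=(\nabla v)_{B_x}$, and
\[
b(x)=\|\nabla v\|_{L^s(\Oe\cap B_x)},\qquad G(x)=\|g\|_{L^s(\Oe\cap B(x,r))}.
\]
All constants below are independent of $r$ and $\eta$.

\emph{Step 1: Local oscillation.}
For each ball $B$ of radius at most $r$ centered in $\overline{\Oe}$, there is a value $A^B$ of $A$ with $\fint_{\Oe\cap B}|A-A^B|\le2\eta$. H\"older's inequality and $|A-A^B|\le2M$ give
\begin{equation}\label{freeze}
\Big(\fint_{\Oe\cap B}|e(A^Bv)|^{s_0}\Big)^{1/s_0}\le C\Big(\fint_{\Oe\cap B}g^{s_1}\Big)^{1/s_1}.
\end{equation}
Apply Corollary \ref{c:loc}(b) with exponent $s_0$ to $A^{\Lambda B}v$. On $\Oe\cap2B_x$ it follows that $((\nabla v)^\#)^{s_1}$ is bounded by a constant times the maximal function of $g^{s_1}\mathbf 1_{\Oe\cap B(x,r)}$. Lemma \ref{l:FS} and the maximal theorem yield
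\begin{equation}\label{osc}
\|\nabla v-m_x\|_{L^s(\Oe\cap B_x)}\le CG(x).
\end{equation}
If $y\in\overline{\Oe}$ and $|x-y|\le\rho/2$, we estimate $m_x$ on $\Oe\cap B(y,\rho/2)\subset B_x\cap B_y$ and obtain, with $C_1\ge1$,
\begin{equation}\label{chain}
b(x)\le C_1b(y)+CG(x).
\end{equation}

\emph{Step 2: A starting ball.}
Let $\rho'=\rho/(4\Lambda)$. Since $\Gamma_\e^D$ is covered by $C\rho^{1-n}$ balls of radius $\rho'$ centered in it, one of them, $B'=B(x_*,\rho')$, satisfies $\sigma(\Sigma)\ge c\rho^{n-1}$ for $\Sigma=\Gamma_\e^D\cap B'$. Put $m=m_{x_*}$, $z(x)=v(x)-mx$ and $\rho_i=2^{1-i}\rho'$. By \eqref{trace} and Corollary \ref{c:loc}(b), telescoping gives
\[
|z(x)-z_{B'}|\le C\sum_{i\ge0}\rho_i^{1-n/s}\|\nabla z\|_{L^s(\Oe\cap B(x,\Lambda\rho_i))}\qquad\text{for a.e. }x\in\Sigma.
\]
All these balls lie in $B_{x_*}$. By Fubini's theorem and \eqref{osc}, the $L^s(\Sigma)$-norm of the $i$-th term is at most $C\rho_i^{1-1/s}G(x_*)$. As $v=0$ on $\Sigma$,
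\[
\|mx+z_{B'}\|_{L^s(\Sigma)}\le C\rho^{1-1/s}G(x_*).
\]
Let $A_*=A^{B_{x_*}}$. By \eqref{freeze}, $|\sym(A_*m)|\le C\rho^{-n/s}G(x_*)$. So the skew part $\Xi$ of $A_*m$ satisfies $\|\Xi x+a\|_{L^s(\Sigma)}\le C\rho^{1-1/s}G(x_*)$ for some $a\in\R^n$.

The two largest singular values of a skew matrix coincide. If $\Xi\ne0$, the set $\{|\Xi x+a|\le t\rho|\Xi|\}$ therefore lies within distance $Ct\rho$ of an $(n-2)$-plane. Its intersection with $\partial\Omega\cap B'$ has measure at most $Ct^{2-n}(t\rho)^{n-1}=Ct\rho^{n-1}$. For a small fixed $t$ this is at most $\sigma(\Sigma)/2$. Hence $\|\Xi x+a\|_{L^s(\Sigma)}\ge c\rho^{1+(n-1)/s}|\Xi|$. We conclude that $|m|\le C\rho^{-n/s}G(x_*)$, and so
\begin{equation}\label{start}
b(x_*)\le CG(x_*).
\end{equation}

\emph{Step 3: Weighted absorption.}
Let $N(x)$ be the least number of steps of length at most $\rho/2$ leading from $x_*$ to $x$ through points of $\overline{\Oe}$. Corollary \ref{c:loc}(c) gives $|N(x)-N(y)|\le C(1+|x-y|/r)$. By covering,
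\[
G(x)\le\|e_A(v)\|_{L^s(\Oe)}+C\eta'\sup_{|y-x|\le r}b(y).
\]
By \eqref{chain} and \eqref{start}, the finite number $X=\sup_x(2C_1)^{-N(x)}b(x)$ thus satisfies
\[
X\le\tfrac12X+C\eta'X+C\|e_A(v)\|_{L^s(\Oe)}.
\]
Choose $\eta$ with $C\eta'\le1/4$. Since $N\le C/r$ and $Cr^{-n}$ balls $B_x$ cover $\Oe$, the estimate for $\nabla v$ follows. Corollary \ref{c:loc}(d) completes the proof.
\end{proof}

\subsection{Optimality of the constant}
\begin{proof}[Proof of Theorem \ref{t:sharp}]
For odd $N$ we construct $A$ with $\det A>0$, $|A|,|A^{-1}|\le M(n)$ and Lipschitz constant at most $CN$. We also construct $v$ vanishing on $\Gamma^D$, with $|e_A(v)|\le C\exp(-cN)$ in $\Omega$ and $|v|\ge1$ on a fixed ball in $\Omega$. The theorem then follows from Corollary \ref{c:loc}(a) by taking $N$ comparable to $\eta/r$.

\emph{The case $n=2$.}
Identify $\R^2$ with $\mathbb C$. Choose $z_0\notin\overline\Omega$ and $\delta>0$ such that $B(z_0,\delta)$ meets $\Omega$ and $B(z_0,3\delta)$ misses $\Gamma^D$. The gradient of $f(z)=(\delta/(z-z_0))^N$ is $|f'|Q$, where $Q\in SO(2)$ has Lipschitz constant $CN$ on $\overline\Omega$. Let $A=JQ^\top$, with $J$ the rotation by $\pi/2$. Then $e_A(f)=0$. Obtain $v$ by cutting off $f$ in $2\delta<|z-z_0|<3\delta$.

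\emph{The case $n\ge3$.}
We let $v$ pass between two constants across a torus. Let $O_k(\psi)$ be the rotation by $\psi$ in the oriented plane $(e_1,e_{k+1})$. For $|t|<1$ and $\psi_k\in\R/2\pi\mathbb Z$ define
\[
X_0=te_1,\qquad X_k=O_k(\psi_k)(X_{k-1}+2^ke_1),\qquad X=X_{n-1}.
\]
By induction $|X_k|<2^{k+1}-1$, the map $X$ is a diffeomorphism onto an open set, and
\[
DX=O_{n-1}(\psi_{n-1})\cdots O_1(\psi_1)\operatorname{diag}(1,a_1,\dots,a_{n-1}),\qquad1\le a_k\le C(n).
\]
We regard $t,\psi_k$ as functions of $x=X$. The hypersurface $\{t=0\}$ bounds a solid torus, with $t<0$ on the inner side. Put $\Psi=\sum_k\psi_k$. Fix $T\in GL^+(n)$ with $Te_1=e_2+\dots+e_n$ and $Te_2=-e_1$. Then $Z=(DX)^{-\top}T$ satisfies $Ze_1=\nabla\Psi$ and $Ze_2=-\nabla t$. With $\beta=2\arctan\exp(Nt)$ set
\[
f=O_1(N\Psi)\big(\sech(Nt)e_1+\tanh(Nt)e_3\big),\qquad Q=O_1(N\Psi)O_2(\beta).
\]
Since $\cos\beta=-\tanh(Nt)$ and $\sin\beta=\sech(Nt)$,
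\[
\nabla f=N\sech(Nt)\,Q\,(e_1\otimes\nabla t+e_2\otimes\nabla\Psi).
\]
Hence $ZQ^\top\nabla f$ is a multiple of $\nabla\Psi\otimes\nabla t-\nabla t\otimes\nabla\Psi$, which is skew.

Let $v=f-e_3$ for $|t|\le1/4$. In $1/4\le|t|\le1/2$ use a fixed cutoff to pass to the constant $0$ on the outer side and to $-2e_3$ on the inner side, and extend by these constants. Outside $\{|t|\le1/4\}$ we have $|\nabla v|\le CN\exp(-N/4)$.

It remains to extend $A=ZQ^\top$ from $\{|t|\le1/2\}$ to $\R^n$. We deform $ZQ^\top$ to the identity. First contract the diagonal factor, $T$ and $O_2(-\beta)$ to the identity. Next deform each $O_k(\psi_k)$ into $O_1(\psi_k)$ by conjugation with a fixed path in $SO(n)$. What remains is $O_1((1-N)\Psi)$. The loop $\psi\mapsto O_1(2\psi)$ is contractible in $SO(3)$. Compose a fixed smooth contraction with $\psi=\frac{1-N}{2}\Psi$, which is well defined modulo $2\pi$ because $N$ is odd. The resulting homotopy has Lipschitz constant $CN$ and stays in a fixed compact subset of $GL^+(n)$. Let its parameter run from $0$ to $1$ as $|t|$ runs from $1/2$ to $3/4$, and let $A$ be the identity elsewhere. Finally, translate and dilate the variable $x$ so that $v$ is supported in $\Omega$.
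\end{proof}

\section{Approximate solutions and \textit{a priori} estimates}\label{s:ex}

\subsection{Consequences of bounded energy}
\begin{lemma}\label{l:det}
If $v\in\mathcal Y_\e$ and $\mathcal M_\e(v)\le M$, then $\|E_\e v\|_{W^{2,p}(\Omega)}\le C_M$ and $\det\nabla v\ge c_M$ in $\Oe$. These two bounds imply, for all measurable $\theta\ge0$ and all $z\in H^1(\Oe)$ vanishing on $\Gamma_\e^D$,
\begin{equation}\label{coerc}
\int_{\Oe}V_\e(x,\nabla v,\theta)\nabla z:\nabla z\ge c_M\|z\|_{H^1(\Oe)}^2.
\end{equation}
\end{lemma}
\begin{proof}
The first bound follows from (A1), (A2) and Corollary \ref{c:loc}(d). Thus $\nabla v$ and $J=\det\nabla v$ are uniformly H\"older continuous with exponent $1-n/p\ge n/q$. For $x\in\Oe$, the layer-cake formula and Corollary \ref{c:loc}(a) give
\[
C_M\ge\int_{\Oe}J^{-q}\ge c_M\int_{\Oe}\frac{dy}{J(x)^q+|x-y|^n}\ge c_M\int_0^1\frac{\rho^{2n-1}\,d\rho}{(J(x)^q+\rho^n)^2}.
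\]
The last integral tends to infinity as $J(x)\to0$. Finally, \eqref{coerc} follows from (A3) and Theorem \ref{t:korn} with $A=\nabla v^\top$.
\end{proof}

By interpolation between $H^1(\Omega)$ and $C^{1,1-n/p}(\overline\Omega)$, the norm bounds in \eqref{ap1} imply, for some $\alpha\in(0,1/2]$,
\begin{equation}\label{holder}
\|E_\e u(t)-E_\e u(t')\|_{C^1(\overline\Omega)}\le C|t-t'|^\alpha.
\end{equation}
Likewise, \eqref{ap2} implies
\begin{equation}\label{Lr}
\|E_\e\theta\|_{L^r(0,T;W^{1,r}(\Omega))}\le C_r\qquad\text{for }1<r<\tfrac{n+2}{n+1}.
\end{equation}
Indeed, $(1+\theta)^{(1-a)/2}$ is bounded in $L^2(0,T;H^1(\Oe))\cap L^\infty(0,T;L^{2/(1-a)}(\Oe))$. The Sobolev inequality is uniform by Corollary \ref{c:loc}(d), so interpolation bounds $\theta$ in $L^m((0,T)\times\Oe)$ for $m<1-a+2/n$. H\"older's inequality then bounds $\nabla\theta$ in $L^r$, where $1/r=1/2+(1+a)/(2m)$. Now take $a$ small.

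We also recall two facts about a proper convex lower semicontinuous function $\varphi$ on a Hilbert space $X$ \cite[Theorem 3.6, Lemma 3.3]{B}. The problem $\dot u+\partial\varphi(u)\ni g$ has a solution in $H^1(0,T;X)$ if $g\in L^2(0,T;X)$ and $\varphi(u(0))<\infty$. If $u\in H^1(0,T;X)$, $\lambda\in L^2(0,T;X')$ and $\lambda\in\partial\varphi(u)$ a.e., then $\varphi(u)$ is absolutely continuous on $[0,T]$ with derivative $\langle\lambda,\dot u\rangle$. The functional $\HH_\e$, extended by $\infty$ outside $\mathcal Y_\e$, is lower semicontinuous on $H^1(\Oe)$ by coercivity. So \eqref{mech} implies
\begin{equation}\label{energy}
\HH_\e(u(t))+\int_{t'}^t\!\int_{\Oe}\xi=\HH_\e(u(t'))+\int_{t'}^t\Big(\langle\ell_\e,\dot u\rangle-\int_{\Oe}P_\e(x,\zeta):\nabla\dot u\Big)
\end{equation}
for all $0\le t'\le t\le T$. By Proposition \ref{p:gamma}(iii), this also holds for $\e=0$.

\subsection{The time-discretized microscopic model}
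Let $T/\tau\in\mathbb N$, $t_k=k\tau$, $u(0)=u_\e^{in}$ and $\theta^0=\theta_\e^{in}$. Write $F^k=\nabla u(t_k)$ and $w^k=U_\e(x,F^k,\theta^k)$. On $(t_{k-1},t_k]$ we freeze $\zeta=(F^{k-1},\theta^{k-1})$ in \eqref{defs} and solve \eqref{mech} for $u$. We then find $\theta^k\ge0$ from
\begin{equation}\label{step}
\int_{\Oe}w^k\phi+\tau K_\e(x,\zeta)\nabla\theta^k\cdot\nabla\phi=\int_{\Oe}g^k\phi,\qquad g^k=w^{k-1}+\int_{t_{k-1}}^{t_k}h\,dt,
\end{equation}
for all $\phi\in W^{1,\infty}(\Omega)$, and put $\theta=\theta^k$ on this interval. Finally, we define $w(t)\in W^{1,\infty}(\Omega)'$ by \eqref{heat}, so that $w(t_k)=w^k$.

\begin{proposition}\label{p:scheme}
For small $\tau$ the scheme has a solution that satisfies \eqref{ap1} and \eqref{ap2} uniformly in $\e$ and $\tau$. Moreover,
\begin{equation}\label{consist}
\|w-U_\e(x,\nabla u,\theta)\|_{L^1(0,T;W^{1,\infty}(\Omega)')}\le C\tau^\alpha.
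\end{equation}
\end{proposition}
\begin{proof}
Let $M$ exceed the initial mechanical energies; it is fixed in Step 3. Suppose that the solution exists up to $t_{k-1}$ with $\mathcal M_\e(u(t_i))\le M$ for $i<k$. The constants $C_M$ and $\tau_M$ below are independent of $\e,\tau,k$.

\emph{Step 1: The mechanical problem.}
By \eqref{coerc}, the frozen viscosity defines an equivalent scalar product on the $H^1$-functions vanishing on $\Gamma_\e^D$. Thus \eqref{mech} is a convex gradient flow for $u-\id$ and has a solution on $[t_{k-1},t_k]$. The stress $P_\e(x,\zeta)$ is bounded by $C_M$. Hence \eqref{energy}, \eqref{coerc} and Young's inequality give the norm bounds in \eqref{ap1}, and also \eqref{holder}, on $[0,t_k]$ with constant $C_M$. For $\tau\le\tau_M$ it follows that $\det\nabla u\ge c_M$ there, and that $u$ changes by at most $1$ in $H^1(\Oe)$ during each time step.

\emph{Step 2: The thermal problem.}
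Let $\dot C=2\sym((F^{k-1})^\top\nabla\dot u)$. The symmetry of $F^{-1}S_\e$ and \eqref{SU} give
\[
h\ge c_0|\dot C|^2-C_M\min\{\theta^{k-1},1\}|\dot C|\ge-C_Mw^{k-1}.
\]
So $0\le g^k\in L^1(\Oe)$ for $\tau\le\tau_M$. Extend $U_\e$ oddly in $\theta$ and replace $g^k$ by $\min\{g^k,m\}$. Then \eqref{step} has a solution $\vartheta_m\in H^1(\Oe)$ by convex minimization. By comparison, $\vartheta_m$ is nonnegative and increases with $m$. Test with $1$ and with $\beta(\vartheta_m)$, where $\beta(\theta)=1-(1+\theta)^{-a}$. As in \eqref{Lr}, this bounds $\vartheta_m$ in $W^{1,r}(\Oe)$ independently of $m$. The limit $\theta^k$ solves \eqref{step}, and lower semicontinuity gives
\begin{equation}\label{renorm}
\int_{\Oe}(w^k-w^{k-1})\beta(\theta^k)+c_M\tau\int_{\Oe}\beta'(\theta^k)|\nabla\theta^k|^2\le\int_{t_{k-1}}^{t_k}\!\int_{\Oe}|h|.
\end{equation}

\emph{Step 3: The total energy.}
Add \eqref{energy} and the equations \eqref{step} with $\phi=1$. With $\underline F$ the first component of $\zeta$, we obtain
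\begin{align*}
\mathcal M_\e(u(t_k))+\int_{\Oe}w^k={}&\mathcal M_\e(u_\e^{in})+\int_{\Oe}w_\e^{in}+\int_0^{t_k}\langle\ell_\e,\dot u\rangle\\
&+\int_0^{t_k}\!\!\int_{\Oe}\big(\partial_FW_\e(x,\nabla u)-\partial_FW_\e(x,\underline F)\big):\nabla\dot u.
\end{align*}
By Step 1 and admissibility, the last term is at most $1$ for $\tau\le\tau_M$. Integration by parts in time bounds the work of the loads by $C\sup_{t\le t_k}\|u(t)\|_{H^1(\Oe)}$. By (A1) and Step 1, the right-hand side is therefore at most $C_*(1+\sqrt M)$, with $C_*$ independent of $M$. Fix $M\ge C_*(1+\sqrt M)$. This closes the induction and proves \eqref{ap1} and the $L^1$-bound in \eqref{ap2}.

\emph{Step 4: The temperature gradient.}
The function
\[
\mathcal B(x,F,w)=\int_0^\infty\big(w-U_\e(x,F,\vartheta)\big)_+\beta'(\vartheta)\,d\vartheta
\]
is convex in $w$ and uniformly Lipschitz in $F\in\mathcal G$. For $w\ge0$ it satisfies $0\le\mathcal B\le w$, and $\partial_w\mathcal B=\beta(\theta)$ at $w=U_\e(x,F,\theta)$. Therefore
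\[
(w^k-w^{k-1})\beta(\theta^k)\ge\mathcal B(x,F^k,w^k)-\mathcal B(x,F^{k-1},w^{k-1})-C|F^k-F^{k-1}|.
\]
Since $h$ and $\nabla\dot u$ are bounded in $L^1$, summing \eqref{renorm} proves \eqref{ap2}. By \eqref{Lr}, $\dot w$ is bounded in $L^1(0,T;W^{1,\infty}(\Omega)')$. Together with $w(t_k)=w^k$ and \eqref{holder}, this gives \eqref{consist}.
\end{proof}

\section{Derivation of the macroscopic model}\label{s:lim}

\subsection{Passage to the limit}
\begin{proof}[Proof of Theorems \ref{t:ex} and \ref{t:hom}]
We treat two sequences $(u_j,\theta_j,\zeta_j,w_j)$ at once.
\begin{enumerate}[label=(\Roman*)]
\item They are the weak solutions in Theorem \ref{t:hom}, with $\e_j\to0$.
\item They come from Proposition \ref{p:scheme}, with $\e$ fixed and $\tau_j\to0$. In this case the index $0$ on domains, coefficients and data refers to the fixed ones. In particular $\Omega_0=\Oe$ and $\mathfrak e=0$.
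\end{enumerate}
We write the index $j$ for $\e_j$, extend $u_j$ and $\theta_j$ by $E_j$, and pass to subsequences freely. In both cases \eqref{mech}, \eqref{heat}, \eqref{ap1} and \eqref{ap2} hold, and the left-hand side of \eqref{consist} tends to zero. On $\Omega_j$, all deformation gradients lie in one compact set $\mathcal G\subset GL^+(n)$.

The convergence of the data and of $u_j$ follows from the bounds, \eqref{holder} and the Arzel\`a--Ascoli theorem. By (G1) and (G2), $\nabla u_0\in\mathcal G$ on $\Omega_0$ and $u_0(t)\in\mathcal Y_0$. Also $u_j(t)\wto u_0(t)$ in $W^{2,p}(\Omega)$ for every $t$.

\emph{Step 1: Compactness of the temperature.}
Cover $\Omega_j$ by balls $B$ of radius $\rho\le1/2$ with $\rho$-separated centers in $\Omega_j$. Choose cutoffs $\mathbf 1_B\le\phi_B\le\mathbf 1_{2B}$ with $|\nabla\phi_B|\le C/\rho$, and put
\[
a_B(t)=\int\phi_BU_j(x,\nabla u_j,\theta_j),\quad\vartheta_B(t)=(\theta_j(t))_{2B},\quad d_B(t)=\int_{\Omega_j\cap2B}|\theta_j-\vartheta_B|.
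\]
Let $\Delta_\delta$ denote the increment over a time $\delta$. The strict monotonicity and Lipschitz continuity of $U_j$, together with \eqref{holder}, give
\[
c\rho^n|\Delta_\delta\vartheta_B(t)|\le|\Delta_\delta a_B(t)|+C\rho^n\delta^\alpha+Cd_B(t)+Cd_B(t+\delta).
\]
By \eqref{heat} and \eqref{consist}, $\|\Delta_\delta a_B\|_{L^1}\le C_\rho(\delta+o(1))$ as $j\to\infty$, uniformly in $\delta$. Corollary \ref{c:loc}(b) and \eqref{Lr} give $\sum_B\|d_B\|_{L^1}\le C\rho$. Hence
\[
\|\Delta_\delta\theta_j\|_{L^1((0,T-\delta)\times\Omega_j)}\le C\rho+C\delta^\alpha+C_\rho(\delta+o(1)).
\]
In case (I), \eqref{ext0} transfers this bound to $\Omega$ with an error $C\e_j$. So time translations are equicontinuous in $L^1((0,T)\times\Omega_0)$. By \eqref{Lr} and the compactness criterion of \cite[Theorem 3]{S}, $\theta_j\to\theta_0$ in that space. Corollary \ref{c:loc}(a) gives $\theta_0\ge0$. In both cases $\zeta_j\to\zeta_0=(\nabla u_0,\theta_0)$ in measure on $(0,T)\times\Omega_0$.

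\emph{Step 2: Products with oscillating coefficients.}
For $b\in\{P,S,V\}$ we claim, componentwise,
\begin{equation}\label{prod}
b_j(x,\zeta_j)\wto^*b_0(x,\zeta_0)\text{ in }L^\infty(Q_T),\qquad
b_j(x,\zeta_j)\nabla\dot u_j\wto b_0(x,\zeta_0)\nabla\dot u_0\text{ in }L^2(Q_T).
\end{equation}
For a constant $\zeta$ and measurable $O\subset\Omega$,
\[
\int_{t'}^t\!\int_Ob_j(x,\zeta)\nabla\dot u_j=\int_Ob_j(x,\zeta)\big(\nabla u_j(t)-\nabla u_j(t')\big).
\]
This has the required limit because $\nabla u_j$ converges uniformly. Thus \eqref{prod} holds when $\zeta_j$ and $\zeta_0$ are replaced by a fixed simple function. Choose simple functions $\zeta^m\to\zeta_0$ in $L^1$ with values in $\mathcal G\times[0,\infty)$. Boundedness and admissibility give
\[
\lim_{m\to\infty}\limsup_{j\to\infty}\|b_j(x,\zeta_j)-b_j(x,\zeta^m)\|_{L^2(Q_T)}=0,
\]
and \eqref{prod} follows. The same approximation and the Lipschitz bound show that $U_j(x,\nabla u_j,\theta_j)\wto U_0(x,\zeta_0)$ in $L^1(Q_T)$. By \eqref{prod}, $\lambda_j\wto\lambda_0$ in $L^2(0,T;H^1(\Omega)')$.

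\emph{Step 3: The mechanical equation and the energies.}
For every $t$,
\begin{equation}\label{liminf}
\liminf_j\HH_j(u_j(t))\ge\HH_0(u_0(t)).
\end{equation}
Moreover, each $v\in\mathcal Y_0$ has a recovery sequence $v_j\in\mathcal Y_j$ with $v_j\to v$ in $H^1(\Omega)$ and $\HH_j(v_j)\to\HH_0(v)$. In case (I) these facts follow from Proposition \ref{p:gamma}. In case (II) use lower semicontinuity and $v_j=v$. Insert $v_j$ in \eqref{mech} and integrate over an arbitrary time interval. Fatou's lemma and the separability of $\mathcal Y_0$ show that $u_0$ satisfies \eqref{mech}, and therefore \eqref{energy}.

Fix $t>0$. By \eqref{energy}, $\HH_j(u_j(t))\le\HH_j(u_j(t'))+C\sqrt{t-t'}$ for $t'<t$. Use \eqref{mech} at time $t'$ with a recovery sequence for $u_0(t)$, and average over $t'\in(t-\delta,t)$. This gives
\[
\limsup_j\HH_j(u_j(t))\le\HH_0(u_0(t))+C\sqrt\delta+\fint_{t-\delta}^t\langle\lambda_0(t'),u_0(t')-u_0(t)\rangle\,dt'.
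\]
The last term is at most $\|\lambda_0\|_{L^2(t-\delta,t;(H^1)')}\|\dot u_0\|_{L^2(t-\delta,t;H^1)}$, which vanishes as $\delta\to0$. With \eqref{liminf}, the energies converge for every $t>0$.

\emph{Step 4: The dissipation.}
Integration by parts in time and (A6) give $\int_t^T\langle\ell_j,\dot u_j-\dot u_0\rangle\to0$. Compare \eqref{energy} for $u_j$ and $u_0$, using \eqref{prod} and Step 3. We find
\begin{equation}\label{diss}
\int_t^T\!\!\int_\Omega\xi_j\to\int_t^T\!\!\int_\Omega\xi_0\quad(t>0),\qquad\int_{Q_T}\xi_j\to\int_{Q_T}\xi_0+\mathfrak e.
\end{equation}
Expanding the square and using \eqref{prod} and \eqref{diss} yields
\[
\int_t^T\!\!\int_\Omega V_j(x,\zeta_j)\nabla(\dot u_j-\dot u_0):\nabla(\dot u_j-\dot u_0)\to0
\]
for $t>0$, and also for $t=0$ if $\mathfrak e=0$. Now \eqref{coerc} proves the strong convergence in (ii). It follows that $\xi_j-V_j(x,\zeta_j)\nabla\dot u_0:\nabla\dot u_0\to0$ in $L^1((t,T)\times\Omega)$, so $\xi_j\wto\xi_0$ there. Since $\xi_j\ge0$, its limit measure has the form stated in (iii), and \eqref{diss} gives $\mu(\overline\Omega)=\mathfrak e$.

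\emph{Step 5: The heat flux.}
Let $q_0$ be the weak $L^r$-limit of $q_j=K_j(x,\zeta_j)\nabla\theta_j$. We claim that $q_0=K_0(x,\zeta_0)\nabla\theta_0$. In case (II) this follows from Step 1, so consider case (I).

Fix $b\in\R^n$ and $\zeta\in\mathcal Z$. Take $z_j$ from Proposition \ref{p:gamma}(ii) for the quadratic form $K_j(x,\zeta)$ and $G=b$. By \cite[Lemma 1.2]{FMP}, along a subsequence we can modify $z_j$ on sets of vanishing measure so that $|\nabla z_j|^2$ is equi-integrable. This preserves $z_j\wto0$ in $H^1(\Omega)$. It also preserves the convergence of the energies, by nonnegativity and Proposition \ref{p:gamma}(i). Put $b_j=b+\nabla z_j$.

Let $G\in L^2(\Omega)$ and $z_j'\wto0$ in $H^1(\Omega)$. Apply Proposition \ref{p:gamma}(i) to $b+\delta G$ and $z_j+\delta z_j'$, expand, and let $\delta\to0$ from both sides. We obtain
\[
\int_\Omega K_j(x,\zeta)b_j\cdot(G+\nabla z_j')\to\int_\Omega K_0(x,\zeta)b\cdot G.
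\]
Consequently, if $\vartheta_j\wto\vartheta$ in $L^2(0,T;H^1(\Omega))$, then
\begin{equation}\label{divcurl}
K_j(x,\zeta)b_j\cdot\nabla\vartheta_j\wto K_0(x,\zeta)b\cdot\nabla\vartheta\qquad\text{in }L^1(Q_T).
\end{equation}
Indeed, these products are equi-integrable. To test them with a smooth function $\psi(t)\phi(x)$, take $G=\phi\int\psi\nabla\vartheta\,dt$ and $z_j'=\phi\int\psi(\vartheta_j-\vartheta)\,dt$.

By Egorov's theorem there is $Z\subset Q_T$, with arbitrarily small complement, on which $\zeta_j\to\zeta_0$ uniformly and $\theta_0\le m-1$ for some $m$. By \eqref{ap2}, $\vartheta_j=E_j\min\{\theta_j,m\}$ is bounded in $L^2(0,T;H^1(\Omega))$. Its weak limit is $\min\{\theta_0,m\}$. To see this, multiply its time averages, which converge strongly, by $\chi_j$, and use Step 1 and Corollary \ref{c:loc}(a). For large $j$ we have $q_j=K_j(x,\zeta_j)\nabla\vartheta_j$ on $Z$, so $q_j$ is bounded in $L^2(Z)$.

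If $\hat z_j\wto^*0$ in $W^{1,\infty}(\Omega)$, testing \eqref{heat} with $\phi\hat z_j$ shows that $q_j\cdot\nabla\hat z_j\wto0$ in $L^r(Q_T)$. By equi-integrability and Lipschitz truncation, $z_j$ is arbitrarily close in $H^1$, uniformly in $j$, to a sequence bounded in $W^{1,\infty}$. After subtracting its weak$^*$ limit, which is small in $H^1$, this sequence is of the type just considered. Hence
\begin{equation}\label{divcurl2}
q_j\cdot b_j\wto q_0\cdot b\qquad\text{in }L^1(Z).
\end{equation}

Partition $Z$ into finitely many sets $Z'$ on each of which $|\zeta_0-\zeta|\le\delta$ for some $\zeta\in\mathcal Z$. Let $\omega$ be a common local modulus of continuity of $K_j$ and $K_0$. On $Z'$, for large $j$,
\[
|q_j\cdot b_j-K_j(x,\zeta)b_j\cdot\nabla\vartheta_j|\le\omega(2\delta)\,\chi_j|b_j|\,|\nabla\vartheta_j|.
\]
Applying \eqref{divcurl} to $b\cdot x+z_j$ gives $\limsup_j\int_{Z'}\chi_j|b_j|^2\le C|Z'|$. By \eqref{divcurl}, \eqref{divcurl2} and weak lower semicontinuity,
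\[
\int_{Z'}|(q_0-K_0(x,\zeta_0)\nabla\theta_0)\cdot b|\le C\omega(2\delta)|Z'|^{1/2}\liminf_j\|\nabla\vartheta_j\|_{L^2(Z')}.
\]
By the Cauchy--Schwarz inequality, the sum over all $Z'$ is at most $C_m\omega(2\delta)$. Letting $\delta\to0$ proves the claim.

\emph{Step 6: Conclusion.}
For every $t>0$, the right-hand side of \eqref{heat} converges boundedly to
\[
\int\phi\,d(w_0^{in}+\mu)+\int_0^t\!\!\int_{\Omega_0}\big((\xi_0+S_0(x,\zeta_0):\nabla\dot u_0)\phi-K_0(x,\zeta_0)\nabla\theta_0\cdot\nabla\phi\big).
\]
By Step 2 and \eqref{consist}, the left-hand side converges weakly in $L^1(0,T)$ to $\int U_0(x,\zeta_0)\phi\,dx$. In case (I) this finishes the proof of Theorem \ref{t:hom}. In case (II) we have $\mu=0$, and \eqref{ap1} and \eqref{ap2} pass to the limit by lower semicontinuity. This proves Theorem \ref{t:ex}.
\end{proof}

\subsection{Nonlocality of the initial heating}
\begin{proof}[Proof of Proposition \ref{p:nonlocal}]
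Take $\Gamma_\e^D=\Gamma^D=\partial\Omega$, $\ell_\e=0$, $\theta_\e^{in}=1$, the identity as conductivity, and
\[
W=|F|^2+(\det F)^{-q},\quad H=|G|^p,\quad\Phi=\theta(1-\log\theta),\quad R_\e=\tfrac12d_\e|\dot C|^2,
\]
where $d_\e=2+\cos(x_1/\e)$. For small $\e$ let $u_\e^{in}=\id+\e^2\phi\sin(x_1/\e)e_1$, with $\phi\in C_c^\infty(B)$ and $\int\phi=2$.

Fix $s_0>0$. The functions $Z_\e(s)=(u_\e(\e^2s)-\id)/\e$ are bounded in $H^1(0,s_0;H^1(\Omega))$ by \eqref{ap1}. By \eqref{holder}, $\nabla u_\e$ tends uniformly to the identity for $t\le\e^2s_0$. So \eqref{mech} becomes
\begin{equation}\label{layer}
\int_\Omega4d_\e\,e(\partial_sZ_\e):\nabla z+\e\,\partial_GH(\e\nabla^2Z_\e)\,\vdots\,\nabla^2z=\langle\varrho_\e,z\rangle
\end{equation}
for $z\in W^{2,p}(\Omega)\cap H_0^1(\Omega)$, where $\varrho_\e\to0$ in $L^2(0,s_0;H^{-1}(\Omega))$. Testing with $Z_\e$ gives $\int_0^{s_0}\|\e\nabla^2Z_\e\|_{L^p}^p\,ds\le C_1$ for small $\e$, with $C_1$ independent of $s_0$. Choose $s_\e\le s_0$ with $\|\e\nabla^2Z_\e(s_\e)\|_{L^p}^p\le C_1/s_0$.

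Suppose that $\mu(\overline\Omega\setminus B)=0$, and let $O=\Omega\setminus\overline B$. By Theorem \ref{t:hom}(iii), $\int_0^{\e^2s_0}\int_O\xi_\e\to0$. The classical Korn inequality on $O$ and $Z_\e(0)|_O=0$ then give $Z_\e\to0$ in $C([0,s_0];H^1(O))$.

Let $\psi\in C_c^\infty(\Omega)$ equal $1$ on $B$. Test \eqref{layer} with $\psi x_1e_1$ and integrate over $(0,s_\e)$. The hyperstress term is $O(\e)$, and the contributions from $O$ vanish in the limit. For $y_\e=Z_\e(s_\e)\cdot e_1$ we obtain
\[
\int_\Omega\psi d_\e\,\partial_1y_\e=\int_\Omega d_\e\,\partial_1Z_\e(0)\cdot e_1+o(1)=1+o(1).
\]
On the other hand, $\nabla\psi$ vanishes on $B$, so integration by parts gives
\[
\int_\Omega\psi d_\e\,\partial_1y_\e=-\int_\Omega\psi\sin(x_1/\e)\,\e\partial_1^2y_\e+o(1)\le Cs_0^{-1/p}+o(1),
\]
with $C$ independent of $s_0$. This is a contradiction for large $s_0$.
\end{proof}

\appendix
\section{Compactness for convex integrals on perforated domains}

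\begin{proposition}\label{p:gamma}
Let $k\in\{1,2\}$ and $1<s<\infty$. Let $f_\e(x,G)$ be measurable in $x$ and convex in $G$, with $c\chi_\e|G|^s\le f_\e\le C\chi_\e(1+|G|^s)$. There are a subsequence and a Carath\'eodory function $f_0$, convex in $G$ with $0\le f_0\le C(1+|G|^s)$, such that the following holds for all $G\in L^s(\Omega)$.
\begin{enumerate}[label=(\roman*)]
\item If $z_\e\wto0$ in $W^{k,s}(\Omega)$, then $\liminf\int_\Omega f_\e(x,G+\nabla^kz_\e)\ge\int_\Omega f_0(x,G)$.
\item There are $z_\e\wto0$ in $W_0^{k,s}(\Omega)$ with $\int_\Omega f_\e(x,G+\nabla^kz_\e)\to\int_\Omega f_0(x,G)$.
\item $\int_\Omega f_0(x,\nabla^kv)\ge c\|\nabla^kv\|_{L^s(\Omega)}^s$ for all $v\in W^{k,s}(\Omega)$.
\end{enumerate}
For scalar functions with $k=1$ and $s=2$, quadratic forms $f_\e$ yield a uniformly elliptic quadratic form $f_0$. Along a common subsequence, $f_\e\le\kappa g_\e$ with $\kappa\ge1$ implies $f_0\le\kappa g_0$.
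\end{proposition}
\begin{proof}
All convex functions with the stated growth satisfy
\begin{equation}\label{lip}
|f(G)-f(G')|\le C(1+|G|+|G'|)^{s-1}|G-G'|.
\end{equation}
For $1/\delta\in\mathbb N$, a dyadic cube $Q\subset\Omega$ and a constant $G$, put
\[
m_\e^\delta(G,Q)=\min_{z\in W_0^{k,s}(Q)}\fint_Qf_\e(x,G+\nabla^kz)+\delta|\nabla^kz|^s.
\]
These functions are convex in $G$ and have the same upper bound. So along a subsequence they converge for all $\delta,G,Q$. Let $f^{\delta,l}(x,G)$ be the limit for the cube of side $2^{-l}$ containing $x$, and zero if this cube is not contained in $\Omega$. Gluing competitors on subcubes shows that, on each dyadic cube in $\Omega$, $f^{\delta,l}(\cdot,G)$ is a bounded submartingale in $l$. By martingale convergence and \eqref{lip}, it converges to some $f^\delta(x,G)$ for a.e.\ $x$ and all $G$. Let $f_0$ be the decreasing limit of $f^\delta$ as $\delta\to0$. This construction preserves quadratic forms and the stated inequalities between integrands.

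For $G\in L^s(\Omega)$ let $G_l$ equal its mean on each cube of side $2^{-l}$ in $\Omega$, and zero elsewhere. Then $G_l\to G$ in $L^s$ and $\int f^{\delta,l}(x,G_l)\to\int f^\delta(x,G)$. If $z_\e\wto0$ in $W^{k,s}$ and $0\le\phi\le1$ is smooth, then $\nabla^k(\phi z_\e)-\phi\nabla^kz_\e\to0$ in $L^s$. Convexity and \eqref{lip} give
\begin{equation}\label{cut}
\int f_\e(x,G+\nabla^k(\phi z_\e))\le\int f_\e(x,G+\nabla^kz_\e)+C\int(1-\phi)(1+|G|^s)+o(1).
\end{equation}

To prove (i), apply \eqref{cut} to $G_l$, with $\phi$ compactly supported in the union of the open cubes of side $2^{-l}$ in $\Omega$. Then $\phi z_\e$ is a competitor on each cube. Letting $\phi$ increase to $1$ on these cubes yields
\[
\int f^{\delta,l}(x,G_l)\le\liminf_\e\int f_\e(x,G+\nabla^kz_\e)+C\delta+o_l(1).
\]
Now let $l\to\infty$ and then $\delta\to0$.

To prove (ii), glue the minimizers for $G_l$ and extend by zero. The resulting functions satisfy $\|\nabla^kz_\e^{\delta,l}\|_{L^s}\le C_\delta$ and $\|z_\e^{\delta,l}\|_{L^s}\le C_\delta2^{-l}$, and
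\[
\limsup_l\limsup_\e\int f_\e(x,G+\nabla^kz_\e^{\delta,l})\le\int f^\delta(x,G).
\]
A diagonal sequence $z_\e$ therefore tends to zero in $L^s$ and has upper limit of energies at most $\int f_0(x,G)$. By coercivity, $\nabla^kz_\e$ is bounded in $L^s(\Oe)$. Replacing $z_\e$ by $E_\e(z_\e|_{\Oe})$ leaves the energy unchanged. By Corollary \ref{c:loc}(d) and \eqref{ext0}, the new sequence tends weakly to zero in $W^{k,s}(\Omega)$. Multiply it by cutoffs in $C_c^\infty(\Omega)$ that increase to $1$ sufficiently slowly. Then \eqref{cut} and (i) give (ii).

For (iii), take $z_\e$ from (ii) with $G=\nabla^kv$. The functions $E_\e((v+z_\e)|_{\Oe})$ are bounded in $W^{k,s}(\Omega)$ and agree with $v+z_\e$ on $\Oe$. By Corollary \ref{c:loc}(a) their weak limit is $v$. So (iii) follows from \eqref{ext1} and lower semicontinuity. In the quadratic case, applying (iii) to $N^{-1}\phi(x)\sin(Nb\cdot x)$ and letting $N\to\infty$ gives pointwise ellipticity.
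\end{proof}

\begin{thebibliography}{99}
\bibitem{ACDP} E.~Acerbi, V.~Chiad\`o Piat, G.~Dal Maso, D.~Percivale. An extension theorem from connected sets, and homogenization in general periodic domains. \emph{Nonlinear Anal.} 18 (1992), 481--496.
\bibitem{BFK} R.~Badal, M.~Friedrich, M.~Kru\v{z}\'ik. Nonlinear and linearized models in thermoviscoelasticity. \emph{Arch. Ration. Mech. Anal.} 247 (2023), Paper 5.
\bibitem{BG} L.~Boccardo, T.~Gallou\"et. Non-linear elliptic and parabolic equations involving measure data. \emph{J. Funct. Anal.} 87 (1989), 149--169.
\bibitem{B} H.~Br\'ezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.
\bibitem{C} M.~Christ. A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral. \emph{Colloq. Math.} 60/61 (1990), 601--628.
\bibitem{DM} G.~Dal Maso, L.~Modica. Integral functionals determined by their minima. \emph{Rend. Sem. Mat. Univ. Padova} 76 (1986), 255--267.
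\bibitem{DRS} L.~Diening, M.~R\r{u}\v{z}i\v{c}ka, K.~Schumacher. A decomposition technique for John domains. \emph{Ann. Acad. Sci. Fenn. Math.} 35 (2010), 87--114.
\bibitem{FMP} I.~Fonseca, S.~M\"uller, P.~Pedregal. Analysis of concentration and oscillation effects generated by gradients. \emph{SIAM J. Math. Anal.} 29 (1998), 736--756.
\bibitem{F} G.~Francfort. Homogenization and linear thermoelasticity. \emph{SIAM J. Math. Anal.} 14 (1983), 696--708.
\bibitem{FS} G.~Francfort, P.~Suquet. Homogenization and mechanical dissipation in thermoviscoelasticity. \emph{Arch. Ration. Mech. Anal.} 96 (1986), 265--293.
\bibitem{G} M.~Gahn. Extension operators and Korn inequality for variable coefficients in perforated domains with applications to homogenization of viscoelastic non-simple materials. arXiv:2308.15155.
\bibitem{HK} T.~Healey, S.~Kr\"omer. Injective weak solutions in second-gradient nonlinear elasticity. \emph{ESAIM Control Optim. Calc. Var.} 15 (2009), 863--871.
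\bibitem{Kr} N.~V.~Krylov. \emph{Lectures on elliptic and parabolic equations in Sobolev spaces}. American Mathematical Society, 2008.
\bibitem{MR} A.~Mielke, T.~Roub\'i\v{c}ek. Thermoviscoelasticity in Kelvin--Voigt rheology at large strains. \emph{Arch. Ration. Mech. Anal.} 238 (2020), 1--45.
\bibitem{MT} F.~Murat, L.~Tartar. H-convergence. In \emph{Topics in the mathematical modelling of composite materials}, Birkh\"auser, 1997, 21--43.
\bibitem{N} P.~Neff. On Korn's first inequality with non-constant coefficients. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 132 (2002), 221--243.
\bibitem{NP} P.~Neff, W.~Pompe. Counterexamples in the theory of coerciveness for linear elliptic systems related to generalizations of Korn's second inequality. arXiv:1303.1387.
\bibitem{P} W.~Pompe. Korn's first inequality with variable coefficients and its generalization. \emph{Comment. Math. Univ. Carolin.} 44 (2003), 57--70.
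\bibitem{R} L.~G.~Rogers. Degree-independent Sobolev extension on locally uniform domains. \emph{J. Funct. Anal.} 235 (2006), 619--665.
\bibitem{SS} E.~Sandier, S.~Serfaty. Gamma-convergence of gradient flows with applications to Ginzburg--Landau. \emph{Comm. Pure Appl. Math.} 57 (2004), 1627--1672.
\bibitem{S} J.~Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat. Pura Appl.} 146 (1987), 65--96.
\end{thebibliography}

\end{document}
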